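\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,top=20mm,bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateA}{Theorem \ref{thm:main}}
\newtheorem*{restateB}{Theorem \ref{thm:type}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Short proofs that inertia bounds are far from tight on graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abiad, van de Berg and Mattheus (2026) showed that for each $k\ge3$ there are graphs of order $N$ whose $k$-th power has independence number $2$ and weighted inertia bound $\widetilde\Omega(N^{1/(2k)})$. Their proof combines random Cayley graphs with a probabilistic theorem on $k$-fold sumsets. We give a short, deterministic and self-contained proof, in which the sumset theorem is replaced by attaching paths to a suitable graph. It gives the stronger bound $\frac1{24}(N/k)^{1/3}$ for all $k\ge2$. We also reprove their separation theorem for the inertia-type bound, with three moments and a rotational symmetry taking the place of Katz's monodromy and equidistribution theorems.
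\end{abstract}

\section{Introduction}

The independence number $\alpha(G)$ of a graph is hard to compute, and eigenvalues supply some of the most useful upper bounds on it. One of these depends only on their signs. A \emph{weighted adjacency matrix} of $G$ is a Hermitian matrix $B$, indexed by the vertices, such that $B_{ij}=0$ unless $ij$ is an edge. Write $n_{\ge0}(B)$ for its number of non-negative eigenvalues, and $n_{\ge0}(G)$ for the minimum of this number over all such $B$. The following bound is due to Cvetkovi\'c \cite{Cve} in the unweighted case.

\begin{theorem}[Weighted inertia bound, see \cite{CF}]
Every graph $G$ satisfies $\alpha(G)\le n_{\ge0}(G)$.
\end{theorem}

Sinkovic \cite{Sin} found a graph for which no real weights give equality, and Kwan and Wigderson \cite{KW} found graphs with a polynomial gap. Tang, Zhang and Elphick \cite{TZE} then showed that a graph of order $n$ can have $\alpha(G)=2$ and $n_{\ge0}(G)=\Omega(n^{1/9})$. Chen and Zhang \cite{CZ} raised the exponent to $1/3$.

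The \emph{$k$-th power} $G^k$ joins two distinct vertices when their distance in $G$ is at most $k$, and $\alpha_k(G):=\alpha(G^k)$ is the \emph{$k$-independence number}. The examples above need not be powers, so they leave open how the bound behaves on this class. This was settled by Abiad, van de Berg and Mattheus.

\begin{theorem}[\cite{ABM}]\label{thm:ABM}
For each fixed $k\ge3$ there are graphs $G$ of arbitrarily large order $N$ with $\alpha_k(G)=2$ and $n_{\ge0}(G^k)=\widetilde\Omega(N^{1/(2k)})$.
\end{theorem}

Their proof shows that the complement of a sparse random Cayley graph is a $k$-th power. For this they extend a theorem of Alon on sumsets, using random deletion, Janson's inequality and an analysis of four kinds of bad events. They then apply the Alon--Roichman theorem and a spectral bound from \cite{CZ}.

Our starting point is that there is no need to find a $k$-th root. By interlacing, it is enough for a graph with large inertia bound to be an \emph{induced subgraph} of a power with independence number $2$. This can be arranged directly, at the cost of a factor $k$ in the order, and it gives a stronger form of Theorem~\ref{thm:ABM}.

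\begin{restateA}
For all integers $k\ge2$ and $N\ge8k$ there is a connected graph $G$ of order $N$ with $\alpha_k(G)=2$ and $n_{\ge0}(G^k)\ge\frac1{24}(N/k)^{1/3}$.
\end{restateA}

The proof, in Section~\ref{sec:weighted}, consists of three short lemmas. Only Lemma~\ref{lem:power} concerns powers, and it replaces all of the probabilistic work in \cite{ABM}. The other two are versions of known results of Chen and Zhang \cite{CZ} and of Kopparty \cite{Kop}. We prove them too, so that nothing beyond basic linear algebra and finite fields is assumed. The examples in \cite{ABM} are Cayley graphs, although this is not part of Theorem~\ref{thm:ABM}. Section~\ref{sec:cayley} recovers that feature as well.

A second way to bound $\alpha_k(G)$, due to Abiad, Coutinho and Fiol \cite{ACF}, uses the adjacency matrix $A$ of $G$ itself and its eigenvalues $\lambda_i$. This \emph{inertia-type bound} states that $\alpha_k(G)\le\In_k(G)$, where $\In_k(G)$ is the minimum of
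\[
\bigl|\{i: P(\lambda_i)\ge \min_v P(A)_{vv}\}\bigr|
\]
over the real polynomials $P$ of degree at most $k$. (The usual statement also counts the $i$ with $P(\lambda_i)\le\max_vP(A)_{vv}$, which amounts to replacing $P$ by $-P$.) It is never better than the weighted inertia bound for $G^k$, see \cite{GMP}. The second main result of \cite{ABM} shows that it can be linear in the order for a Cayley graph whose $k$-th power is complete. In Section~\ref{sec:type} we prove that result in the following form.

\begin{restateB}
Let $k\ge5$, let $p>k$ be a prime and put $s=\lfloor k/2\rfloor+1$. For a power $q$ of $p$, let $G_q^s$ be the Cayley graph on $\F_q^s$ with connection set $\{\pm(t,t^2,\ldots,t^s):t\in\F_q^\times\}$. There is an $\varepsilon=\varepsilon(k,p)>0$ such that $\alpha_k(G_q^s)=1$ and $\In_k(G_q^s)\ge\varepsilon q^s$ for all sufficiently large $q$.
\end{restateB}

In \cite{ABM} this is proved when $q$ is a power of $p^{2a}$, where $s\mid p^{2a}-1$, by deriving a limiting spectral distribution from results of Katz on monodromy groups. We keep their short argument for $\alpha_k=1$. For the spectrum we need only Weil's bound, and the restriction on $q$ disappears.

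\subsubsection*{Notation}
Sections~\ref{sec:weighted} and~\ref{sec:type} do not depend on each other. We write $\overline G$ for the complement of $G$, $J$ for the all-ones matrix and $\|M\|$ for the operator norm of $M$. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ whose eigenvalues $d=\lambda_1\ge\cdots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$. The trace from $\F_q$ to its prime field $\F_p$ is denoted by $\Tr$, and $\chi(x)=e^{2\pi i\Tr(x)/p}$. The eigenvalues of $\Cay(\F_q^s,S)$ are the sums $\sum_{u\in S}\chi(a\cdot u)$ with $a\in\F_q^s$. The symbol $\widetilde\Omega$ hides polylogarithmic factors.

\section{Separation for the weighted inertia bound}\label{sec:weighted}

Tang, Zhang and Elphick \cite{TZE} discovered that an expander in the complement forces a large inertia bound. The next lemma is a slightly weaker form of the estimate $(d+\lambda)/(2\lambda)$ of Chen and Zhang \cite[Theorem~4.1]{CZ}. Its proof uses their ingredients: a shift by $\varepsilon I$, diagonal rescaling (which goes back to \cite{KW} in this context), entrywise products and the AM--GM inequality. They first construct an exactly balanced rescaling, a step that we are able to omit.

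\begin{lemma}\label{lem:inertia}
If $\overline H$ contains an $(n,d,\lambda)$-graph $\Gamma$ with $d\ge1$ as a subgraph, not necessarily spanning, then $n_{\ge0}(H)\ge d/(2\lambda)$.
\end{lemma}

\begin{proof}
Take a weighted adjacency matrix of $H$ and let $B_0$ be its principal submatrix on $V(\Gamma)$. By interlacing, it suffices to show that $r:=n_{\ge0}(B_0)$ is at least $d/(2\lambda)$. Fix $\varepsilon>0$ smaller than the absolute value of every negative eigenvalue of $B_0$, and let $\mathcal B$ be the set of matrices $D(B_0+\varepsilon I)D$ with $D$ positive diagonal. Every $B\in\mathcal B$ is nonsingular, has positive trace and vanishes on the edges of $\Gamma$. By Sylvester's law of inertia it has exactly $r$ positive eigenvalues. Put
\[
\phi(B)=\frac{\|B\|}{|\det B|^{1/n}}\ge1 .
\]
For each $B\in\mathcal B$ we shall find $B'\in\mathcal B$ with $\phi(B')\le(2r\lambda/d)\,\phi(B)$. Since this step can be repeated and $\phi\ge1$, it follows that $2r\lambda/d\ge1$.

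Let $A$ be the adjacency matrix of $\Gamma$ and let $M=J-\frac ndA$. This matrix kills the all-ones vector and acts as $-\frac ndA$ on its orthogonal complement, so $\|M\|\le n\lambda/d$. Moreover $M_{ij}=1$ whenever $B_{ij}\ne0$. Write $B=\sum_t\theta_tu_tu_t^*$ with $u_1,\ldots,u_n$ orthonormal, and let $w_i=\sum_t|\theta_t|\,|u_t(i)|^2>0$. Given $x\in\mathbb C^n$, define vectors $y_t$ by $y_t(i)=x_i\overline{u_t(i)}$. Then
\[
|x^*Bx|=\Bigl|\sum_{i,j}\overline{x_i}M_{ij}B_{ij}x_j\Bigr|
=\Bigl|\sum_t\theta_t\,y_t^*My_t\Bigr|
\le\frac{n\lambda}{d}\sum_iw_i|x_i|^2 .
\]
Hence $B'=DBD$ with $D=\mathrm{diag}(w_i^{-1/2})$ lies in $\mathcal B$ and has $\|B'\|\le n\lambda/d$. By the AM--GM inequality and because $\sum_t\theta_t>0$,
\[
\Bigl|\frac{\det B}{\det B'}\Bigr|^{1/n}=\Bigl(\prod_iw_i\Bigr)^{1/n}
\le\frac1n\sum_t|\theta_t|\le\frac2n\sum_{\theta_t>0}\theta_t\le\frac{2r}{n}\|B\| .
\]
Multiplying the last two bounds gives $\phi(B')\le(2r\lambda/d)\,\phi(B)$.
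\end{proof}

\subsection{Maximal triangle-free graphs give graph powers}

A triangle-free graph is \emph{maximal} if adding any edge creates a triangle. In such a graph,
\begin{equation}\label{eq:maximal}
\text{two distinct vertices are non-adjacent}\iff\text{they have a common neighbour.}
\end{equation}
Attaching paths around a central clique is a standard device in hardness reductions for the $k$-independence number, see e.g.\ \cite{EGM}. For even $k$ those reductions use one clique vertex for every edge. Property \eqref{eq:maximal} allows us to use only one for every vertex.

\begin{lemma}\label{lem:power}
Let $\Gamma$ be a maximal triangle-free graph of order $n\ge2$, let $k\ge2$ and let $N\ge kn$. There is a connected graph $G$ of order $N$ such that $\overline{G^k}$ consists of a copy of $\Gamma$ and isolated vertices.
\end{lemma}

\begin{proof}
Write $k=2\ell+m$ with $m\in\{1,2\}$. Let $V=V(\Gamma)$, and let $C$ be a set of $N-(\ell+1)n\ge n$ new vertices. We first define a graph $G_0$ on $V\cup C$ in which the edges of $\Gamma$ are pairs at distance $m+1$, while all other pairs are at distance at most $m$. In both cases $C$ is a clique.
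\begin{itemize}
\item If $m=1$, place $\overline\Gamma$ on $V$ and add all edges between $V$ and $C$. The distances are clearly as required.
\item If $m=2$, place no edges inside $V$. Choose distinct vertices $c_w\in C$ for $w\in V$, and join $c_w$ to the neighbours of $w$ in $\Gamma$. By \eqref{eq:maximal}, $\Gamma$ has no isolated vertices, so every vertex of $V$ has a neighbour in $C$. It is therefore within distance $2$ of all of $C$ and within distance $3$ of all of $V$. By \eqref{eq:maximal} again, two vertices of $V$ are at distance $2$ exactly when they are non-adjacent in $\Gamma$.
\end{itemize}
Obtain $G$ from $G_0$ by attaching a pendant path with $\ell$ edges to each $v\in V$. It is connected and has order $N$. Two vertices on the same path are within distance $\ell$. Any other two vertices lie at heights $i,j\le\ell$ above distinct vertices $u,v$ of $G_0$, where the vertices of $G_0$ have height $0$. Their distance is $i+j+\mathrm{dist}_{G_0}(u,v)$, and this exceeds $2\ell+m$ exactly when $i=j=\ell$ and $uv\in E(\Gamma)$.
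\end{proof}

\subsection{The exponent 1/3 holds for every power}

Triangle-free graphs with the following parameters, up to constants, were first constructed by Alon \cite{Alon}. We use a characteristic two version of Kopparty's construction \cite{Kop}.

\begin{lemma}\label{lem:expander}
Let $q\ge2$ be a power of two and let
\[
F=\{x\cdot(y,y^2,y^3): x,y\in\F_q,\ \Tr x=1,\ y\ne0\}.
\]
Then $\Gamma_q=\Cay(\F_q^3,F)$ is a triangle-free $\bigl(q^3,\frac{q(q-1)}2,\frac{3q}2\bigr)$-graph.
\end{lemma}

\begin{proof}
An element of $F$ determines $y$ and then $x$, so $|F|=q(q-1)/2$. Suppose that three elements of $F$ sum to zero, and group them by their value of $y$. The vectors $(y,y^2,y^3)$ for up to three distinct non-zero $y$ are linearly independent, by Vandermonde's determinant. So the values of $x$ in each group sum to zero. Taking traces shows that each group has even size, which is impossible with three elements in total. Thus $\Gamma_q$ is triangle-free.

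For $0\ne a\in\F_q^3$ put $f(y)=a_1y+a_2y^2+a_3y^3$. The eigenvalue belonging to $a$ is
\[
\sum_{y\ne0}\sum_{x\in\F_q}\frac{1-\chi(x)}2\,\chi(xf(y))
=\frac q2\Bigl(|\{y\ne0:f(y)=0\}|-|\{y\ne0:f(y)=1\}|\Bigr),
\]
and both sets have at most three elements.
\end{proof}

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $N\ge8k$ there is a connected graph $G$ of order $N$ with $\alpha_k(G)=2$ and $n_{\ge0}(G^k)\ge\frac1{24}(N/k)^{1/3}$.
\end{theorem}

\begin{proof}
Let $q$ be the largest power of two with $kq^3\le N$, so that $q\ge2$ and $q>\frac12(N/k)^{1/3}$. Add edges to $\Gamma_q$ until it is maximal triangle-free, and apply Lemma~\ref{lem:power} to obtain $G$. The graph $\overline{G^k}$ has an edge but no triangle, so $\alpha_k(G)=2$. It contains $\Gamma_q$, so Lemma~\ref{lem:inertia} gives
\[
n_{\ge0}(G^k)\ge\frac{q-1}6\ge\frac q{12}\ge\frac1{24}\Bigl(\frac Nk\Bigr)^{1/3}.\qedhere
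\]
\end{proof}

\subsection{Separation also holds for Cayley graphs}\label{sec:cayley}

The proof of Theorem~\ref{thm:ABM} is now complete. If Cayley graphs are wanted, one can use Cartesian products in place of paths. The resulting exponent is at least $1/(2k)$ for all $k\ge3$.

\begin{theorem}\label{thm:cayley}
For each fixed $k\ge3$ there are Cayley graphs $G$ on abelian groups of arbitrarily large order $N$ with $\alpha_k(G)=2$ and $n_{\ge0}(G^k)=\Omega(N^{1/(k+3)})$.
\end{theorem}

\begin{proof}
Extend the set $F$ of Lemma~\ref{lem:expander} to a maximal set $E\subseteq\F_q^3\setminus\{0\}$ in which no three elements sum to zero. In characteristic two, three non-zero elements with sum zero are distinct, so maximality gives $E+E=\F_q^3\setminus E$.

Consider two Cayley graphs on $\F_q^3\times\Z_3$, and put $E_0=E\times\{0\}$. The connection set of $H_2$ consists of all non-zero elements outside $E_0$. That of $H_3$ is $T=E\times\{\pm1\}$. In $H_j$ the elements of $E_0$ are at distance $j$ from $0$, and all other elements are closer. For $j=2$ this follows from $(e,0)=(e,1)+(0,-1)$. For $j=3$ it follows from $T+T=(\F_q^3\setminus E)\times\Z_3$ and $(e,0)=3(e,1)$.

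Write $k+1=j_1+\cdots+j_m$ with $j_i\in\{2,3\}$ and $m=\lceil(k+1)/3\rceil$. Let $G$ be the Cartesian product of $H_{j_1},\ldots,H_{j_m}$, a Cayley graph of order $N=(3q^3)^m$. Distances in a Cartesian product add, so $\overline{G^k}$ has connection set $E_0\times\cdots\times E_0$. Looking at the first factor shows that it is triangle-free, and it contains $\Gamma_q$ on the vertices $((v,0),\ldots,(v,0))$. Hence $\alpha_k(G)=2$, and $n_{\ge0}(G^k)\ge(q-1)/6=\Omega(N^{1/(3m)})$ by Lemma~\ref{lem:inertia}. Finally, $3m\le k+3$.
\end{proof}

\section{Separation for the inertia-type bound}\label{sec:type}

We now turn to the second main result of \cite{ABM}.

\begin{theorem}\label{thm:type}
Let $k\ge5$, let $p>k$ be a prime and put $s=\lfloor k/2\rfloor+1$. For a power $q$ of $p$, let $G_q^s$ be the Cayley graph on $\F_q^s$ with connection set $\{\pm(t,t^2,\ldots,t^s):t\in\F_q^\times\}$. There is an $\varepsilon=\varepsilon(k,p)>0$ such that $\alpha_k(G_q^s)=1$ and $\In_k(G_q^s)\ge\varepsilon q^s$ for all sufficiently large $q$.
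\end{theorem}

Throughout this section $k$, $p$ and $s$ are fixed as in the theorem. Note that $3\le s\le k-2$ and $k<2s$. We quote two classical results, both of which are also used in \cite{ABM}.

\begin{theorem}[Cohen \cite{Coh}, special case]\label{thm:cohen}
Let $1\le s\le k-2$ and let $\F_q$ have characteristic greater than $k$. Among the monic polynomials of degree $k$ in $\F_q[t]$ with any prescribed coefficients of $t^{k-1},\ldots,t^{k-s}$, the number that split into linear factors is $q^{k-s}/k!+O_k(q^{k-s-1/2})$.
\end{theorem}

\begin{theorem}[{Weil, see \cite[Theorem~5.38]{LN}}]\label{thm:weil}
If $f\in\F_q[t]$ has degree $d\ge1$ coprime to $q$, then $\bigl|\sum_{t\in\F_q}\chi(f(t))\bigr|\le(d-1)\sqrt q$.
\end{theorem}

Let $\mathcal F$ be the set of the $q^s$ polynomials $a_1t+\cdots+a_st^s$ over $\F_q$, and put
\[
Z(f)=q^{-1/2}\sum_{t\in\F_q}\chi(f(t)).
\]
The $2(q-1)$ listed elements of the connection set are distinct, as their first two coordinates show. So the eigenvalues of $G_q^s$ are $2\sqrt q\,\re Z(f)-2$ for $f\in\mathcal F$. We have $Z(0)=\sqrt q$, and $|Z(f)|\le s-1$ for $f\ne0$ by Theorem~\ref{thm:weil}. Let $\mu_q$ be the distribution of $Z(f)$ for a uniformly random $f\in\mathcal F\setminus\{0\}$. All these measures live on the disc $|z|\le s-1$.

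\subsection{Every limiting spectrum has many points}

As in \cite{ABM}, the aim is to show that no polynomial of degree at most $k$, other than zero, vanishes on the limiting spectrum. For this we need neither to identify the limit nor to know that it is unique. The substitution and the moment count in the next proof are classical, and go back to Mordell \cite{Mor}.

\begin{lemma}\label{lem:support}
Let $\mu$ be the weak limit of $\mu_q$ along some sequence $q\to\infty$ of powers of $p$. Then $\re z$ takes at least $p$ values on the support of $\mu$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/p}$. We find two regular $p$-gons in the support and count the real parts of their vertices.

\emph{The measure $\mu$ is invariant under $z\mapsto\zeta z$.} For $c\in\F_q$, the map $f(t)\mapsto f(t+c)-f(c)$ permutes $\mathcal F\setminus\{0\}$ and multiplies $Z(f)$ by $\chi(-f(c))$. Let $a,b\ge0$ be integers with $p\nmid a-b$. Averaging over $c$ and applying Theorem~\ref{thm:weil} gives
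\[
\int z^a\bar z^b\,d\mu_q
=\frac1{q^s-1}\sum_{f\ne0}Z(f)^a\,\overline{Z(f)}^{\,b}\cdot\frac1q\sum_{c\in\F_q}\chi\bigl((b-a)f(c)\bigr)=O(q^{-1/2}).
\]
These moments of $\mu$ therefore vanish, and all the others are unchanged by the rotation. A measure on a disc is determined by its moments, so $\mu$ is invariant.

\emph{The support contains points $z,z'$ with $0<|z|<|z'|$.} Let $m\in\{1,2,3\}$. By orthogonality of characters,
\[
q^{-s}\sum_{f\in\mathcal F}|Z(f)|^{2m}
=q^{-m}\Bigl|\Bigl\{(t,u)\in\F_q^m\times\F_q^m:\sum_it_i^j=\sum_iu_i^j\text{ for }1\le j\le s\Bigr\}\Bigr| .
\]
Since $m\le s<p$, Newton's identities show that these equations hold exactly when $u$ is a rearrangement of $t$. So the right-hand side tends to $m!$. On the left, $f=0$ contributes $q^{m-s}$. The moments $M_m=\int|z|^{2m}d\mu$ are thus $M_1=1$, $M_2=2$ and $M_3\in\{5,6\}$. If $|z|$ took at most one non-zero value on the support, we would have $M_1M_3=M_2^2$, which is false.

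\emph{The points $\zeta^az$ and $\zeta^az'$ with $a\in\Z_p$ have at least $p$ real parts.} We are done if the $p$ points $\zeta^az$ have distinct real parts. Otherwise $\zeta^az=\overline{\zeta^bz}$ for some $a,b$, and then $\zeta^{(a+b)/2}z$ is real, where the division is in $\Z_p$. So we may assume that $z$ is real, and likewise $z'$.

Put $c_a=\cos(2\pi a/p)\ne0$. The sets $\{zc_a\}$ and $\{z'c_a\}$ have $(p+1)/2$ elements each, so it suffices to show that they share at most one. Suppose that $zc_a=z'c_{a'}$ and $zc_b=z'c_{b'}$. Then $c_ac_{b'}=c_{a'}c_b$, that is,
\[
\sum\zeta^{\pm a\pm b'}=\sum\zeta^{\pm a'\pm b},
\]
with four terms on each side. Any rational linear relation among $1,\zeta,\ldots,\zeta^{p-1}$ has all its coefficients equal. Here the coefficients sum to zero, so the two multisets of exponents agree in $\Z_p$. After changing the signs of $a'$ and $b$ if necessary, we have $a+b'=a'+b$, and then $a-b'=\pm(a'-b)$. Adding gives $a=a'$ or $a=b$. The first would force $z=z'$. So $a=b$, and the two shared values coincide.
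\end{proof}

\subsection{The inertia-type bound is linear in the order}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
For the diameter we follow \cite{ABM}. Let $x\in\F_q^s$. By Newton's identities, the equations $\sum_{i=1}^kt_i^j=x_j$ for $1\le j\le s$ amount to prescribing the coefficients of $t^{k-1},\ldots,t^{k-s}$ in $\prod_i(t-t_i)$. By Theorem~\ref{thm:cohen} they have a solution once $q$ is large in terms of $k$. Discarding the $t_i$ that are zero writes $x$ as a sum of at most $k$ elements of the connection set. Hence $\alpha_k(G_q^s)=1$.

Now suppose that $\In_k(G_q^s)=o(q^s)$ along some sequence $q\to\infty$. The smallest diagonal entry of a symmetric matrix is at most its mean eigenvalue. Take an optimal polynomial, subtract its mean value on the spectrum, and make the change of variable $\lambda=2\sqrt q\,x-2$. This gives a real polynomial $P_q$ of degree at most $k$ with
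\begin{equation}\label{eq:bad}
\sum_{f\in\mathcal F}P_q(\re Z(f))=0
\qquad\text{and}\qquad
\bigl|\{f\in\mathcal F:P_q(\re Z(f))\ge0\}\bigr|=o(q^s).
\end{equation}
In particular $P_q\ne0$ for large $q$, and we multiply it by a positive constant so that its largest coefficient in absolute value is $\pm1$. By compactness we can pass to a subsequence on which $P_q\to P\ne0$ coefficientwise and $\mu_q\to\mu$ weakly.

The term $f=0$ of the sum in \eqref{eq:bad} is $O(q^{k/2})=o(q^s)$. On the disc $|z|\le s-1$, the functions $P_q(\re z)$ are uniformly bounded and converge uniformly. So the two parts of \eqref{eq:bad} give
\[
\int P(\re z)\,d\mu=0\qquad\text{and}\qquad\int\max\{P(\re z),0\}\,d\mu=0 .
\]
Thus $\int|P(\re z)|\,d\mu=0$, and $P(\re z)$ vanishes on the support of $\mu$. By Lemma~\ref{lem:support}, the non-zero polynomial $P$ has at least $p>k$ roots, a contradiction.
\end{proof}

\section{Concluding remarks}

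It was suggested in \cite{ABM} that the separation should shrink as $k$ grows, since few graphs are $k$-th powers. Lemma~\ref{lem:power} shows that this does not happen to the exponent. Let $g_k(N)$ be the largest value of $n_{\ge0}(G^k)$ over graphs $G$ of order $N$ with $\alpha_k(G)=2$. Given any $H$ with $\alpha(H)=2$, we can apply the lemma to a maximal triangle-free graph containing $\overline H$. Interlacing then gives the first inequality in
\[
g_1(\lfloor N/k\rfloor)\le g_k(N)\le g_1(N)\qquad(N\ge2k),
\]
and the second is trivial. We have $g_1(N)=O(\sqrt N)$, because $n_{\ge0}(H)$ is at most the chromatic number of the triangle-free graph $\overline H$, see \cite{CZ}. The best exponent is therefore the same for all $k$, and it lies between $1/3$ and $1/2$. We do not know its value. Nor do we know whether the exponent in Theorem~\ref{thm:cayley} can be made independent of $k$.

The sumset theorem and the convergence of the spectrum proved in \cite{ABM} are of interest in their own right. Our arguments avoid both statements and do not reprove them.

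\end{document}
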